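\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{situation}[Thm]{Situation}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\title{Cone Theorem via linear projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
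We give an elementary proof of Chen and Tseng's cone theorem for projective
varieties with LCIQ singularities, including the bound $\dim X+1$ on the length
of extremal rays. Curves are both deformed and broken by means of a linear
projection $X\to\PP^{\dim X}$. The proof works in every characteristic and does
not need the singularities to be tame.
\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed, of arbitrary characteristic.

The model for all cone theorems is Mori's description of the cone of curves in
the absence of singularities.

\begin{Thm}[Mori \cite{mo82}]
If $X$ is smooth and projective, then $\NE(X)$ is generated by
$\NE(X)_{K_X\ge0}$ and countably many rational curves $\ell_i$ with
$0<-K_X\cdot\ell_i\le\dim X+1$.
\end{Thm}

Koll\'ar \cite{ko92} carried Mori's method over to quotients of local complete
intersections (LCIQ singularities), with $2\dim X$ in place of $\dim X+1$. He
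deformed curves on an auxiliary algebraic space, the bug-eyed cover. Chen and
Tseng \cite{ct09} recovered the bound $\dim X+1$ for tame LCIQ singularities.
They deform maps to a Deligne--Mumford stack and degenerate them in the space of
twisted stable maps \cite{av02}. To reach characteristic $0$ they use Ambro's
contraction theorem \cite{am03} and compare the cones of curves of infinitely
many reductions of $X$.

More recently, Jovinelly, Lehmann and Riedl \cite{jlr25} obtained the optimal
constant $\dim X+1$ in the Miyaoka--Mori theorem \cite{mm86}, for curves inside
the smooth locus. Their tool is a degeneration in the Kontsevich stack which
splits off many rational curves at once. In characteristic $0$, together with
contraction theorems, this bounds the lengths of extremal rays in great
generality \cite{jlr25,fjlr26}. In arbitrary characteristic, the shortest route
to the theorem of Chen and Tseng that we can assemble from the literature
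combines this degeneration with the deformation theory of \cite{ko92} or
\cite{ct09}.

Here both ingredients are replaced by direct counts of equations. The result is
the main theorem of \cite{ct09}, without its tameness hypothesis.

\begin{Thm}[=Theorem~\ref{cone}]\label{main}
Suppose that the projective variety $X$ has LCIQ singularities. Let $\mR$ be the
set of $K_X$-negative extremal rays of $\NE(X)$ not contained in the image of
$\NE(X_{sing})$. Then
\[
\NE(X)=\NE(X)_{K_X\ge0}+\Img[\NE(X_{sing})\to\NE(X)]+\sum_{R\in\mR}R .
\]
The set $\mR$ is countable, and locally finite in $N_1(X)_{K_X<0}$. Every
$R\in\mR$ is spanned by a rational curve $\ell$ with
$0<-K_X\cdot\ell\le\dim X+1$.
\end{Thm}

The statements of \cite{ct09} on isolated LCIQ singularities and on dlt
threefolds are deduced in Corollaries~\ref{isolated} and~\ref{three}.

The idea is as follows. Let $n=\dim X$, embed $X$ in $\PP^N$, and choose a
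finite linear projection $\pi:X\to\PP^n$. Regard a map $f:C\to X$ as a tuple of
sections of a line bundle on $C$.
\begin{itemize}
\item \emph{Breaking.} The tuple has a base point at $c\in C$ as soon as the
$n+1$ sections defining $\pi\circ f$ vanish at $c$. So it costs $n+1$ linear
equations to split off a rational curve (Proposition~\ref{break}).
\item \emph{Bending.} The sections defining $\pi\circ f$ can be varied freely.
The number of equations needed to lift the result to $X$ is at most the degree
on $C$ of the ramification divisor of $\pi$ (Proposition~\ref{bend}).
\end{itemize}
No stacks, algebraic spaces, stable maps, cotangent complexes or contraction
theorems enter the proof of Theorem~\ref{main}. It uses only textbook material:
Riemann--Roch on curves, Krull's height theorem, adjunction, blow-ups of smooth
surfaces, spreading out, and Kleiman's criterion.

\subsection{Setting}

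Varieties and curves are integral; varieties need not be normal. We write
$X_{sm}$ for the smooth locus of $X$ and $X_{sing}$ for its complement. The Mori
cone $\NE(X)\subset N_1(X)$ is the closed convex cone generated by the numerical
classes of curves. For a map $f:C\to X$ from a smooth projective curve,
$D\cdot C$ means $\deg f^*D$.

\begin{Def}
A variety $X$ has \emph{LCIQ singularities} if it has an \'etale cover by
quotients $V/G$, where $V$ is a local complete intersection (LCI), $G$ is a
finite group, and $V\to V/G$ is \'etale in codimension $1$. The singularities
are \emph{tame} if the orders $|G|$ can be taken invertible in $k$.
\end{Def}

We use only the following consequences of the definition.

\begin{situation}\label{sit}
$X$ is a projective variety of dimension $n\ge1$, and $\varphi:V\to U\to X$ is a
composite of morphisms of finite type, such that:
\begin{enumerate}
\item $U\to X$ is \'etale and surjective, $V\to U$ is finite and surjective, and
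$V$ is LCI of pure dimension $n$;
\item $\varphi$ is \'etale over $X\setminus Z$, where $Z$ is closed of
codimension at least $2$; in particular $X\setminus Z$ is LCI;
\item for some $r\ge1$, the line bundle $\omega_{X\setminus Z}^{\otimes r}$
extends to a line bundle $\mO(rK_X)$ on $X$.
\end{enumerate}
\end{situation}

For (1) and (2), take the disjoint union of finitely many charts. Condition (3)
says that $K_X$ is $\QQ$-Cartier, as the statement of Theorem~\ref{main}
presupposes. Indeed, if $\sigma$ generates $\omega_V$ near a $G$-orbit, then
$\prod_{g\in G}g^*\sigma$ descends to a generator of $\omega^{\otimes|G|}$ away
from $Z$. Functions extend across codimension $2$ on the Cohen--Macaulay scheme
$V$, hence on $V/G$. So the direct image of $\omega_{X\setminus Z}^{\otimes r}$
on $X$ is invertible when every $|G|$ divides $r$.

\section*{Acknowledgments}

Several ideas below are borrowed. The use of Frobenius, of reduction modulo $p$,
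and of breaking at many points is due to Mori and Miyaoka--Mori
\cite{mo82,mm86}. That $n+1$ parameters suffice for each rational curve was
discovered in \cite{jlr25}; Proposition~\ref{break} is a variant of their
Proposition~2.2 with a different proof. Tuples of sections with base points are
Drinfeld's quasi-maps, see \cite{fm99}. Passing to a ramified cover of the curve
is a device used in \cite{ct09}. Lemma~\ref{local} is a formal
Lyapunov--Schmidt reduction, set in the coordinates that Drinfeld \cite{dr02}
uses for the Grinberg--Kazhdan theorem. The convexity argument of
Section~\ref{sec:cone} adapts the usual one, see \cite{ko92} and
\cite[\S1.3]{km98}.

\section{Quasi-maps}

\subsection{Definition}

Let $X\subset\PP^N$ be a projective variety of dimension $n$, and let
$z_0,\dots,z_N$ be homogeneous coordinates. Let $f:C\to X$ be a nonconstant map
from a smooth projective curve of genus $g$. Put
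\[
L=f^*\mO(1),\qquad d=\deg L,\qquad s=(s_0,\dots,s_N)=(f^*z_0,\dots,f^*z_N).
\]

\begin{Def}
The \emph{cone of quasi-maps} $Q_f$ is the closed subscheme of the affine space
$H^0(C,L)^{N+1}$ defined by the conditions $\Phi(u_0,\dots,u_N)=0$, where $\Phi$
runs over the homogeneous polynomials vanishing on $X$.
\end{Def}

Thus $Q_f$ is stable under scalars and contains $s$. The sections
$u_0,\dots,u_N$ are allowed to have common zeros.

\subsection{Projection}\label{proj}

Fix a smooth point of $X$. A general linear subspace of codimension $n+1$ in
$\PP^N$ misses both $X$ and the embedded tangent space at that point. After a
linear change of coordinates, therefore, $z_0,\dots,z_n$ have no common zero on
$X$, and the morphism
\[
\pi=(z_0:\dots:z_n):X\to\PP^n
\]
is \'etale at the given point.

\subsection{Lifting}

In Situation~\ref{sit}, call $f:C\to X$ \emph{liftable} if, for every closed
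point $c\in C$, the arc $\Spec\widehat\mO_{C,c}\to X$ factors through $\varphi$.
No compatibility between these factorizations is required. A liftable map stays
liftable after composition with any finite cover of $C$, separable or not.

\begin{Lem}\label{lift}
For every $f:C\to X$ there is a finite cover $C'\to C$ by a smooth projective
curve such that $C'\to X$ is liftable.
\end{Lem}

\begin{proof}
The schemes $V\times_X\Spec k(C)$ and $U\times_X\Spec k(C)$ are finite over
$k(C)$. Choose a finite extension $K=k(C')$ such that all points of
$V_K=V\times_X\Spec K$ and $U_K=U\times_X\Spec K$ have residue field $K$.

Let $c\in C'$. The arc at $c$ lifts to $U$ by Hensel's lemma. The generic point
of this lift factors through a point of $U_K$. That point is the image of a
point of $V_K$ with the same residue field, so the generic point of the arc
lifts to $V$. Since $V\to U$ is finite, the valuative criterion extends this
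lift to the whole arc.
\end{proof}

\section{Bend-and-Break}

The singularities of $X$ play no role in this section.

\begin{Prop}\label{break}
If $\dim_sQ_f>(n+1)b$ for an integer $b\ge1$, then $X$ contains a rational curve
of degree at most $d/b$.
\end{Prop}

\begin{proof}
Take coordinates as in \S\ref{proj} and distinct points $c_1,\dots,c_b\in C$.
Let $Q'$ be an irreducible component of $Q_f$ through $s$ of dimension greater
than $(n+1)b$. It is a cone, so the $(n+1)b$ linear equations
\[
u_j(c_i)=0\qquad(0\le j\le n,\ 1\le i\le b)
\]
have a nonzero solution $u\in Q'$. The vector $u(c_i)$ lies on the affine cone
over $X$, where $z_0,\dots,z_n$ vanish together only at the origin. Hence
\emph{all} of $u_0,\dots,u_N$ vanish at each $c_i$.

Join $[u]$ to $[s]$ by an irreducible curve in the projectivization of $Q'$. Let
$T$ be its normalization, and let $0\in T$ lie over $[u]$. On $C\times T$ we
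obtain $N+1$ sections of $\mL=L\boxtimes\mO_T(1)$ which satisfy the equations of
$X$. Their base locus has closed image in $T$, and this image is finite because
$s$ has no base point. Delete from $T$ the points of the image other than $0$.
Since $u\ne0$, the base locus is now a finite subset of $C\times\{0\}$. It
contains every $(c_i,0)$.

Let $\mu:Y\to C\times T$ be a sequence of point blow-ups over the base locus
which turns the base ideal into an invertible ideal $\mO_Y(-E)$. The sections
define a morphism $\psi:Y\to X$ with $\psi^*\mO(1)=\mu^*\mL(-E)$. The part $E_i$
of $E$ lying over $(c_i,0)$ is nonzero, effective and $\mu$-exceptional, so
\[
\psi^*\mO(1)\cdot E_i=-E_i^2>0 .
\]
Thus $E_i$ has a component, isomorphic to $\PP^1$, which $\psi$ does not
contract. These $b$ curves are distinct components of the fiber of $Y\to T$ over
$0$. The bundle $\psi^*\mO(1)$ has degree $d$ on this fiber and nonnegative
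degree on each of its components. So one of the $b$ curves has degree at most
$d/b$, and we take its image.
\end{proof}

\begin{Rem}
Unlike \cite[Proposition~2.2]{jlr25}, this statement does not say where the
rational curve lies. We will not need to know.
\end{Rem}

\section{Deformations}

We first count the equations needed to lift a deformation along one arc. Let
$A=k[[a]]$ be a power series ring in finitely many variables $a$, with maximal
ideal $\m$.

\begin{Lem}\label{local}
Let $F=(F_1,\dots,F_m)$ be polynomials over $k$ in $x=(x_1,\dots,x_n)$ and
$y=(y_1,\dots,y_m)$. Let $(x^0,y^0)\in k[[t]]^{n+m}$ be a solution of $F=0$ at
which $\det(\partial F/\partial y)$ has finite order $e$ in $t$. Let
$\tilde x\in A[[t]]^n$ reduce to $x^0$ modulo $\m$. Then there are an ideal
$I\subset\m$ generated by $e$ elements, and $\tilde y\in A[[t]]^m$ reducing to
$y^0$, such that $F(\tilde x,\tilde y)\equiv0$ modulo $I$.
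\end{Lem}

\begin{proof}
Put $M=(\partial F/\partial y)(x^0,y^0)$. The cokernel of $M$ on $k[[t]]^m$ has
dimension $e$ over $k$. Choose $w_1,\dots,w_e\in k[[t]]^m$ whose classes form a
basis of it. Write $\tilde y=y^0+\sum_{\alpha\ne0}y_\alpha a^\alpha$, with
unknowns $y_\alpha\in k[[t]]^m$. For $\alpha\neq0$, the coefficient of
$a^\alpha$ in $F(\tilde x,\tilde y)$ is $My_\alpha$ plus an expression involving
only $\tilde x$, $y^0$ and the $y_{\alpha'}$ with $|\alpha'|<|\alpha|$. By
induction on $|\alpha|$, choose $y_\alpha$ so that this coefficient lies in the
$k$-span of the $w_i$. Then $F(\tilde x,\tilde y)=\sum_i\beta_iw_i$ with
$\beta_i\in\m$. Take $I=(\beta_1,\dots,\beta_e)$.
\end{proof}

\begin{Prop}\label{bend}
In Situation~\ref{sit}, fix an embedding $X\subset\PP^N$. If $f:C\to X$ is
nonconstant and liftable, and $f(C)$ meets $X_{sm}$, then
\[
\dim_sQ_f\ge-K_X\cdot C+(n+1)(1-g).
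\]
\end{Prop}

\begin{proof}
By \S\ref{proj}, we may assume that $\pi$ is \'etale along $f(C^\circ)$ for a
dense open subset $C^\circ\subset C$.

\smallskip
{\bf Step 1:} The ramification of $\pi$ along $C$.

The $r$-th power of the Jacobian of $\pi$ is a section $\rho$ of
$\mO(rK_X)\otimes\mO(r(n+1))$ over $X_{sm}$. Its pull-back $f^*\rho$ is a
rational section with no zero or pole on $C^\circ$. Setting
$e_c=\frac1r\ord_cf^*\rho$, we get
\begin{equation}\label{hurwitz}
\sum_{c\notin C^\circ}e_c=K_X\cdot C+(n+1)d .
\end{equation}

Fix $c\notin C^\circ$, write $\widehat\mO_{C,c}=k[[t]]$, and let
$\gamma:\Spec k[[t]]\to V$ lift the arc at $c$. Let $x=(x_1,\dots,x_n)$ be the
coordinates on a standard affine chart of $\PP^n$ containing $\pi(f(c))$. Pull
them back to $V$, and add functions $y=(y_1,\dots,y_m)$ so that $(x,y)$ embeds a
neighborhood of $\gamma(0)$ in $\Aff^{n+m}$. Being LCI, $V$ is defined near
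$\gamma(0)$ by $m$ equations $F_1,\dots,F_m$. Put
$J=\det(\partial F/\partial y)$. We claim that
\begin{equation}\label{jac}
\ord_t\gamma^*J=e_c .
\end{equation}

Write $dx=dx_1\wedge\dots\wedge dx_n$. We have
$dx\wedge dF_1\wedge\dots\wedge dF_m=J\,dx\wedge dy_1\wedge\dots\wedge dy_m$, so
adjunction gives a local generator $\sigma$ of $\omega_V$ with $dx=J\sigma$ on
the smooth locus. Let $\tau$ generate $\mO(rK_X)$ near $f(c)$, and write
$(dx)^{\otimes r}=\eta\tau$ on $X_{sm}$. Then $\ord_cf^*\eta=re_c$. Away from
$\varphi^{-1}(Z)$ the map $\varphi$ is \'etale, so there
$\varphi^*\tau=\nu\sigma^{\otimes r}$ for a unit $\nu$. Since $V$ is
Cohen--Macaulay and $\varphi^{-1}(Z)$ has codimension at least $2$, both $\nu$
and $\nu^{-1}$ extend to a neighborhood of $\gamma(0)$. In this neighborhood the
identity
\[
J^r=\nu\cdot\varphi^*\eta
\]
holds over $X_{sm}\setminus Z$, and hence, for the same reason, over $X_{sm}$.
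The generic point of $\gamma$ lies over $X_{sm}$, so \eqref{jac} follows.

\smallskip
{\bf Step 2:} Deforming $\pi\circ f$.

Let $A$ be the completed local ring of the affine space $H^0(C,L)^{n+1}$ at
$(s_0,\dots,s_n)$, and let $\tilde s_0,\dots,\tilde s_n\in H^0(C,L)\otimes A$ be
the universal sections. By Riemann--Roch, $A$ is a power series ring in at least
$(n+1)(d+1-g)$ variables.

At each $c\notin C^\circ$, the ratios of the $\tilde s_i$ give a deformation
$\tilde x\in A[[t]]^n$ of $\gamma^*x$. By \eqref{jac}, Lemma~\ref{local} applies
and gives an ideal $I_c\subset\m$ with $e_c$ generators. Put
$B=A/\sum_{c\notin C^\circ}I_c$. Krull's height theorem and \eqref{hurwitz} give
\begin{equation}\label{dimB}
\dim B\ge(n+1)(d+1-g)-\sum_{c\notin C^\circ}e_c=-K_X\cdot C+(n+1)(1-g).
\end{equation}

\smallskip
{\bf Step 3:} Over $B$, the deformation lifts to $X$.

Let $B_j=B/\m^jB$ for $j\ge1$. The sections $\tilde s_0,\dots,\tilde s_n$ define
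a map $h:C\times\Spec B_j\to\PP^n$ deforming $\pi\circ f$. As $\pi$ is \'etale
along $f(C^\circ)$, the restriction of $h$ to $C^\circ\times\Spec B_j$ has a
unique lift to $X$ which deforms $f$. Because $\pi^*\mO(1)=\mO_X(1)$, the
remaining coordinates $z_{n+1},\dots,z_N$ pull back under this lift to sections
\[
\tilde s_{n+1},\dots,\tilde s_N\in H^0(C^\circ,L)\otimes B_j .
\]

These sections have no pole at any $c\notin C^\circ$. Indeed, the solution
$(\tilde x,\tilde y)$ from Lemma~\ref{local} is a map $\Spec B_j[[t]]\to V$
deforming $\gamma$. Its composite with $\varphi$ lifts $h$ to $X$ over
$\Spec B_j[[t]]$. By the same uniqueness of \'etale lifts, it agrees with the
previous lift over $\Spec B_j((t))$. So the expansions of the $\tilde s_i$ at $c$
lie in $B_j[[t]]$.

The tuple $(\tilde s_0,\dots,\tilde s_N)$ satisfies the equations of $X$ over
$C^\circ$, hence over $C$. It is therefore a $B_j$-point of $Q_f$ reducing to
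$s$. By uniqueness these points are compatible as $j$ varies, and they define a
local homomorphism $\widehat\mO_{Q_f,s}\to B$. This is surjective, because the
composite $A\to\widehat\mO_{Q_f,s}\to B$ is the quotient map. Thus
$\dim_sQ_f\ge\dim B$, and \eqref{dimB} finishes the proof.
\end{proof}

The two propositions now produce rational curves of low degree.

\begin{Lem}\label{bound}
In Situation~\ref{sit}, let $H$ be an ample $\QQ$-divisor, and let
$\Gamma\subset X$ be a curve with $\Gamma\not\subset X_{sing}$ and
$K_X\cdot\Gamma<0$. Then some rational curve $\ell\subset X$ satisfies
\[
H\cdot\ell\le(n+1)\frac{H\cdot\Gamma}{-K_X\cdot\Gamma}.
\]
\end{Lem}

\begin{proof}
After scaling, $H$ is the hyperplane class of an embedding $X\subset\PP^N$. Call
the right-hand side $\kappa$.

Suppose that $k$ has characteristic $p>0$. By Lemma~\ref{lift} there is a
liftable map $f:C\to X$ with image $\Gamma$. Let $g$ be the genus of $C$, and put
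$d=H\cdot C$ and $\delta=-K_X\cdot C$, so that $\kappa=(n+1)d/\delta$. For a
large power $q$ of $p$, compose $f$ with the $k$-linear Frobenius $C_q\to C$ of
degree $q$. The composite is liftable, and $C_q$ again has genus $g$. The
positive integer $b_q=\lfloor q\delta/(n+1)\rfloor-g$ satisfies
\[
(n+1)b_q<q\delta+(n+1)(1-g).
\]
By Propositions~\ref{bend} and~\ref{break}, $X$ contains rational curves, and
the least degree of such a curve is at most $qd/b_q$. This bound tends to
$\kappa$ as $q\to\infty$.

Suppose that $k$ has characteristic $0$. Spread out $X\subset\PP^N$, the curve
$\Gamma$ and the data of Situation~\ref{sit}, including the isomorphism in (3),
over a finitely generated $\ZZ$-algebra $\Lambda\subset k$. After inverting a
nonzero element of $\Lambda$, every geometric fiber is again as in
Situation~\ref{sit}, and the fiber of $\Gamma$ is an integral curve which meets
the smooth locus and has the same degrees against $H$ and $K_X$
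\cite[\S\S8, 9, 17, 19]{ega}. The scheme of maps from $\PP^1$ to the fibers of
$X_\Lambda$, of degree between $1$ and $\kappa$, is of finite type over
$\Lambda$. By the previous case, its image contains all closed points of
$\Spec\Lambda$. The image is constructible and the closed points are dense, so it
contains the generic point. Hence such a map exists over $k$.
\end{proof}

\section{Cone Theorem}\label{sec:cone}

What remains is convex geometry.

\begin{Thm}\label{cone}
Suppose that the projective variety $X$ has LCIQ singularities. Let $\mR$ be the
set of $K_X$-negative extremal rays of $\NE(X)$ not contained in the image of
$\NE(X_{sing})$. Then
\[
\NE(X)=\NE(X)_{K_X\ge0}+\Img[\NE(X_{sing})\to\NE(X)]+\sum_{R\in\mR}R .
\]
The set $\mR$ is countable, and locally finite in $N_1(X)_{K_X<0}$. Every
$R\in\mR$ is spanned by a rational curve $\ell$ with
$0<-K_X\cdot\ell\le\dim X+1$.
\end{Thm}

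\begin{proof}
We may assume $n=\dim X\ge1$, so that we are in Situation~\ref{sit}. Fix an ample
Cartier divisor $H$ and put $P=\{v\in\NE(X):H\cdot v=1\}$. By Kleiman's
criterion \cite[1.18, 1.19]{km98}, $P$ is compact, a divisor class positive on
$P$ is ample, and curves of bounded $H$-degree fall into finitely many numerical
classes.

Call a rational curve $\ell$ \emph{short} if $0<-K_X\cdot\ell\le n+1$. Let
$S\subset P$ be the union of the three sets
\[
P_{K_X\ge0},\qquad P\cap\Img[\NE(X_{sing})\to\NE(X)],\qquad
\{[\ell]/(H\cdot\ell):\ell\text{ short}\}.
\]
The first is compact. So is the second, being the image of the corresponding
slice of $\NE(X_{sing})$. For each $\epsilon>0$, the third has only finitely many
points with $K_X\le-\epsilon$, since these come from curves with
$H\cdot\ell\le(n+1)/\epsilon$. It follows that $S$ is compact, and so is its
convex hull $W$.

It suffices to prove that $W=P$. For then every extreme point of $P$ lies in $S$.
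Each ray of $\mR$ therefore passes through the third set, which gives the
assertions about $\mR$. The decomposition of $\NE(X)$ follows because $P$ is the
convex hull of its extreme points.

Suppose that $W\ne P$. Choose a real divisor class whose minimum on $P$ is
smaller than all its values on $W$. Subtracting a multiple of $H$, we get a class
$M$ which is nonnegative on $P$, positive on $W$, and zero at some $v\in P$. As
$v\notin W$, we have $K_X\cdot v<0$. Put
\[
\lambda=n+1+\frac1r,\qquad\theta=\frac{n+1}{\lambda}<1,\qquad H_t=tM-K_X .
\]
Since $W$ is compact, we can fix $t>0$ so large that
\begin{equation}\label{onW}
H_t\ge\lambda\quad\text{and}\quad K_X+\theta H_t\ge0\qquad\text{on }W .
\end{equation}
On $P\setminus W$ we have $M\ge0$ and $K_X<0$. Hence $H_t$ is positive on all of
$P$, and is ample.

\emph{Every rational curve $\ell$ has $H_t\cdot\ell\ge\lambda$.} If
$[\ell]\in\RR_{>0}W$, this follows from \eqref{onW} and $H\cdot\ell\ge1$.
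Otherwise $-K_X\cdot\ell>n+1$. Since $rK_X$ is Cartier and $M$ is nef, we then
get $H_t\cdot\ell\ge-K_X\cdot\ell\ge\lambda$.

\emph{Every curve $\Gamma$ has $(K_X+\theta H_t)\cdot\Gamma\ge0$.} If
$[\Gamma]\in\RR_{>0}W$, this is \eqref{onW}. Otherwise $K_X\cdot\Gamma<0$ and
$\Gamma\not\subset X_{sing}$. For any $\QQ$-Cartier $\QQ$-divisor $H'$ with
$H'-H_t$ ample, Lemma~\ref{bound} gives a rational curve $\ell$ with
\[
\lambda\le H_t\cdot\ell\le H'\cdot\ell\le(n+1)\frac{H'\cdot\Gamma}{-K_X\cdot\Gamma}.
\]
Letting $H'$ tend to $H_t$, we obtain $-K_X\cdot\Gamma\le\theta H_t\cdot\Gamma$.

Thus $K_X+\theta H_t$ is nonnegative on $\NE(X)$. But $M\cdot v=0$ gives
\[
(K_X+\theta H_t)\cdot v=(1-\theta)K_X\cdot v<0,
\]
a contradiction.
\end{proof}

When $X_{sing}$ is finite, $\NE(X_{sing})=0$ and the theorem reads as follows.

\begin{Cor}\label{isolated}
If the projective variety $X$ has isolated LCIQ singularities, then $\NE(X)$ is
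the sum of $\NE(X)_{K_X\ge0}$ and the $K_X$-negative extremal rays. These rays
form a countable set, locally finite in $N_1(X)_{K_X<0}$, and each contains a
rational curve $\ell$ with $-K_X\cdot\ell\le\dim X+1$.
\end{Cor}

\begin{Rem}
Chen and Tseng also state a variant for quotient singularities in which the term
coming from $X_{sing}$ is absent. That variant concerns curves inside
$X_{sing}$, and we do not treat it.
\end{Rem}

\subsection{Threefolds}

We close with the application to threefolds given in \cite{ct09}. Here $k$ has
characteristic $0$. The result is now known in all dimensions \cite{jlr25}, and
we include it only to show that it follows quickly from
Corollary~\ref{isolated}.

In this subsection alone we use the cone and contraction theorems for dlt pairs,
the minimal model program for threefolds, and the following theorem of Kawamata
\cite{ka91}, whose usefulness here is pointed out in \cite{ct09}. Let $(X,D)$ be
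klt and let $\phi$ be the contraction of a $(K_X+D)$-negative extremal ray. Then
each component $E$ of the locus where $\phi$ is not an isomorphism is covered by
contracted rational curves of $-(K_X+D)$-degree at most
$2(\dim E-\dim\phi(E))$.

\begin{Cor}\label{three}
Let $(X,D)$ be a projective dlt pair of dimension $3$, with $D$ a
$\QQ$-boundary. Every $(K_X+D)$-negative extremal ray $R$ contains a rational
curve $\ell$ with $-(K_X+D)\cdot\ell\le4$.
\end{Cor}

\begin{proof}
The class $K_X+D$ is a limit of log canonical classes of klt pairs
\cite[2.43]{km98}, and the inequality for a rational curve of least degree in
$R$ passes to the limit. So assume that $(X,D)$ is klt. Kawamata's theorem gives
the bound unless $R$ contracts $X$ to a point. In that case $\NE(X)=R$ and
$-(K_X+D)$ is ample.

Let $\mu:X'\to X$ be a minimal model over $X$ of a resolution, so that $X'$ is
terminal and $K_{X'}$ is $\mu$-nef. Put $M=-\mu^*(K_X+D)$. By the negativity
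lemma \cite[3.39]{km98}, $-K_{X'}=M+D'$ with $D'$ effective. Choose a curve
$\Gamma\subset X'$ which is neither contained in $D'$ nor contracted by $\mu$.
Terminal threefold singularities are isolated and LCIQ \cite[\S5.3]{km98}, so
Corollary~\ref{isolated} gives $[\Gamma]=v+\sum a_i[\ell_i]$, where
$v\in\NE(X')_{K_{X'}\ge0}$, $a_i>0$, and the $\ell_i$ are rational curves with
$0<-K_{X'}\cdot\ell_i\le4$. Then
\[
\sum a_i\,M\cdot\ell_i\le M\cdot\Gamma\le-K_{X'}\cdot\Gamma\le4\sum a_i .
\]
The sum is nonempty because $M\cdot\Gamma>0$, so $M\cdot\ell_i\le4$ for some $i$.
As $K_{X'}$ is $\mu$-nef, $\ell_i$ is not contracted. Take $\ell=\mu(\ell_i)$.
\end{proof}

\begin{thebibliography}{FJLR26}

\bibitem[AV02]{av02} D. Abramovich, A. Vistoli, \emph{Compactifying the space of
stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem[Am03]{am03} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst.
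Math. 240 (2003), 214--233.

\bibitem[CT09]{ct09} J.-C. Chen, H.-H. Tseng, \emph{Cone theorem via
Deligne--Mumford stacks}, Math. Ann. 345 (2009); arXiv:math/0505043.

\bibitem[Dr02]{dr02} V. Drinfeld, \emph{On the Grinberg--Kazhdan formal arc
theorem}, arXiv:math/0203263.

\bibitem[EGA IV]{ega} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES 28 (1966) and
32 (1967).

\bibitem[FM99]{fm99} M. Finkelberg, I. Mirkovi\'c, \emph{Semiinfinite flags I.
Case of global curve $\PP^1$}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999),
81--112.

\bibitem[FJLR26]{fjlr26} O. Fujino, E. Jovinelly, B. Lehmann, E. Riedl,
\emph{A characterization of projective space via lengths of extremal rays},
arXiv:2602.22192.

\bibitem[JLR25]{jlr25} E. Jovinelly, B. Lehmann, E. Riedl, \emph{Optimal bounds
in Bend-and-Break}, arXiv:2509.08065.

\bibitem[Ka91]{ka91} Y. Kawamata, \emph{On the length of an extremal rational
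curve}, Invent. Math. 105 (1991), 609--611.

\bibitem[Ko92]{ko92} J. Koll\'ar, \emph{Cone theorems and bug-eyed covers},
J. Algebraic Geom. 1 (1992), 293--323.

\bibitem[KM98]{km98} J. Koll\'ar, S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University
Press, 1998.

\bibitem[MM86]{mm86} Y. Miyaoka, S. Mori, \emph{A numerical criterion for
uniruledness}, Ann. of Math. (2) 124 (1986), 65--69.

\bibitem[Mo82]{mo82} S. Mori, \emph{Threefolds whose canonical bundles are not
numerically effective}, Ann. of Math. (2) 116 (1982), 133--176.

\end{thebibliography}
\end{document}
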